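\documentclass[12pt,letterpaper,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\pfrac}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\ptmatrix}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ep}{\varepsilon}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\p}{\mathfrak{p}}

\title[Exact formulas for mock theta coefficients]{A direct proof of the exact formulas for the coefficients of Ramanujan's mock theta functions}
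\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersen and Anderson expressed the coefficients of Ramanujan's seventeen mock theta functions by conditionally convergent series of Rademacher type.
Their proof uses a theta lift, traces of singular moduli, and a spectral bound for sums of Kloosterman sums.
We obtain the same formulas directly from the circle method.
The error term tends to zero by an energy inequality, and a short Tauberian argument then gives the convergence of the series together with its value.
The Kloosterman sums are estimated only by counting the roots of a quadratic congruence.
\end{abstract}

\maketitle

\section{Introduction}

Rademacher \cite{rademacher} found his series for the partition function by replacing a modular form, near each rational point, with its principal part.
The weight in that problem is $-1/2$, and trivial estimates show both that the error tends to zero and that the series converges.
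Ramanujan's mock theta functions have weight $1/2$, and there trivial estimates show neither.

For the third order function $f(q)$, the circle method led Dragonette \cite{dragonette} and Andrews \cite{andrews} to asymptotic formulas, and Andrews conjectured that his series is exact.
Bringmann and Ono \cite{BO} proved this with Maass--Poincar\'e series, obtaining the necessary cancellation among Kloosterman sums by a method of Hooley \cite{hooley}.
Garthwaite \cite{garthwaite} treated $\omega(q)$ in the same way.
Later work on series of this kind obtains the cancellation from the spectral theory of automorphic forms; see Cheng and Duncan \cite{CD}, Ahlgren and Dunn \cite{AD}, and Sun \cite{sun}.
In 2025, Andersen and Anderson \cite{AA} proved exact formulas for all of the functions in Ramanujan's last letter.
The aim of this paper is to give a simpler proof of their result.

Write $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$.
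With all sums taken over $n\geq 0$, the third order functions that concern us are
\begin{gather*}
f=\sum\frac{q^{n^2}}{(-q;q)_n^2},\qquad
\omega=\sum\frac{q^{2n(n+1)}}{(q;q^2)_{n+1}^2},\qquad
\chi=\sum\frac{q^{n^2}(-q;q)_n}{(-q^3;q^3)_n},\\
\phi=\sum\frac{q^{n^2}}{(-q^2;q^2)_n},\qquad
\psi=\sum\frac{q^{(n+1)^2}}{(q;q^2)_{n+1}}.
\end{gather*}
Eight of the fifth order functions are
\begin{alignat*}{2}
f_0&=\sum\frac{q^{n^2}}{(-q;q)_n},&\qquad f_1&=\sum\frac{q^{n(n+1)}}{(-q;q)_n},\\
F_0&=\sum\frac{q^{2n^2}}{(q;q^2)_n},& F_1&=\sum\frac{q^{2n(n+1)}}{(q;q^2)_{n+1}},\\
\phi_0&=\sum q^{n^2}(-q;q^2)_n,& \phi_1&=\sum q^{(n+1)^2}(-q;q^2)_n,\\
\psi_0&=\sum q^{(n+1)(n+2)/2}(-q;q)_n,&\qquad \psi_1&=\sum q^{n(n+1)/2}(-q;q)_n.
\end{alignat*}
The other two satisfy $\chi_0(q)=2F_0(q)-\phi_0(-q)$ and $\chi_1(q)=2F_1(q)+q^{-1}\phi_1(-q)$ by \cite{watson2}, so they need no separate treatment.
The seventh order functions are
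\[
\mathcal F_0=\sum\frac{q^{n^2}}{(q^{n+1};q)_n},\qquad
\mathcal F_1=\sum\frac{q^{(n+1)^2}}{(q^{n+1};q)_{n+1}},\qquad
\mathcal F_2=\sum\frac{q^{n(n+1)}}{(q^{n+1};q)_{n+1}}.
\]
For each of these functions write $\vartheta(q)=\sum\alpha_\vartheta(n)q^n$.
According as the order of $\vartheta$ is $3$, $5$, or $7$, put
\begin{equation}\label{eq:ep}
\ep(b)=\pfrac{-3}{b},\qquad \ep(b)=\pfrac 3b\chi_5(b),\qquad\text{or}\qquad \ep(b)=\pfrac{-21}{b}.
\end{equation}
These are Kronecker symbols, and $\chi_5$ is the character modulo $5$ with $\chi_5(2)=i$.
The following statement combines Theorems~1.1, 1.2, 1.3, and 4.3 of \cite{AA}.

\begin{theorem}[Andersen--Anderson]\label{thm:main}
Let $\vartheta$, $N$, $m$, $d_n$, and $k_n$ be as in a row of the table below.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}[t]{|c|c|c|c|c|}
\hline
\vartheta&N&m&d_n&k_n\\ \hline\hline
f&6&1&24n-1&1\\
\omega&6&1&12n+8&-\frac12(-1)^n\\
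\chi&18&1&24n-1&1\\
\phi&24&1&24n-1&(-1)^n\\
\psi&24&1&96n-4&1\\ \hline
\mathcal F_0&42&1&168n-1&1\\
\mathcal F_1&42&1&168n-25&-1\\
\mathcal F_2&42&1&168n+47&-1\\ \hline
\end{array}
\quad
\begin{array}[t]{|c|c|c|c|c|}
\hline
\vartheta&N&m&d_n&k_n\\ \hline\hline
\psi_0&60&1&240n-4&-i\\
\psi_1&60&1&240n+44&1\\
\phi_0&60&1&120n-1&(-1)^n\\
\phi_1&60&1&120n-49&-i(-1)^n\\ \hline
f_0&60&2&240n-4&i\\
f_1&60&2&240n+44&-1\\
F_0&60&2&120n-1&-\frac12\\
F_1&60&2&120n+71&-\frac12 i\\ \hline
\end{array}
\]
For every $n$ with $d_n>0$ we have
\begin{equation}\label{eq:main}
\alpha_\vartheta(n)=\frac{2\pi}{\sqrt[4]{d_n}}\sum_{v\mid m}\mu(m/v)\sqrt v\,
\sum_{c=1}^\infty\frac{A_c^{(v)}(n|\vartheta)}{c}\,I_{1/2}\pfrac{\pi v\sqrt{d_n}}{Nc},
\end{equation}
where each series over $c$ converges and
\begin{equation}\label{eq:A}
A_c^{(v)}(n|\vartheta)=k_n\sqrt{\frac{2c}{N}}
\sum_{\substack{0\leq b<Nc\\ b^2\equiv-d_n\,(4Nc)}}\ep(b)\sin\pfrac{-\pi vb}{Nc}.
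\end{equation}
When $\vartheta=\psi$, the last sum is restricted to $b\equiv2,14,34,46\pmod{48}$.
\end{theorem}

\begin{remark*}
In \cite{AA} the range in \eqref{eq:A} is written $b\bmod Nc$, and the condition $d_n>0$ is implicit.
We have also restored a factor $\pi$ that is missing from the sine in Theorem~4.3 of that paper.
\end{remark*}

The proof in \cite{AA} analytically continues Poincar\'e series of weight $0$, identifies their Millson theta lifts with the completed mock theta functions, and unfolds the resulting traces of CM values.
Convergence is then deduced from a power-saving bound for sums of Kloosterman sums, proved by the method of Goldfeld and Sarnak \cite{GS}.
The recent formulas of Jin and Jo \cite{JJ} rest on the same bound.

We return instead to Rademacher's approach.
After the principal parts at all rational points are subtracted, what remains is a square-integrable automorphic function.
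Its Fourier coefficient at height about $e^{-t}$ is its inner product with an incomplete Poincar\'e series $P_t$.
The main observation is that, up to a small error, $P_t$ satisfies the damped wave equation
\[
\ddot P+\tfrac12\dot P+\Delta P=0.
\]
The damping keeps $P_t$ bounded and forces its weak limits to be holomorphic modular forms of weight $1/2$.
In our cases there are no such forms except $0$, so the error term tends to zero.
This proves smoothed versions of \eqref{eq:main}, one for each size of the discs used in the circle method, and a Tauberian lemma removes the smoothing.

The argument needs no theta lift, analytic continuation, spectral decomposition, or Weil bound.
Like \cite{AA}, it starts from the published transformation laws for $f$, $\omega$, and the functions of orders $5$ and $7$, from Shintani's formula for the Weil representation, and from Skoruppa's vanishing theorem.
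It does not need the two further vector-valued forms constructed in the appendix of \cite{AA}, because the series for $\phi$, $\psi$, and $\chi$ turn out to be multiples of subseries of the series for $f$.
On the other hand, it gives no rate of convergence, and it does not reprove the auxiliary bounds in Section~5 of \cite{AA}.

Several of the tools are borrowed.
The wave equation was developed as a tool for automorphic forms by Lax and Phillips \cite{LP}.
The positivity of $\Delta$ is the fact behind the eigenvalue bound $\lambda\geq3/16$ used in \cite{AA}.
Energy arguments for the weak convergence of damped systems are standard; see Alvarez \cite{alvarez}.
The use of limits of translates in the Tauberian step goes back to Beurling \cite{beurling}.

The paper is organized as follows.
Section~\ref{sec:weil} collects the modular properties of the mock theta functions.
Section~\ref{sec:circle} applies the circle method to obtain a general exact formula, and Section~\ref{sec:deduce} deduces Theorem~\ref{thm:main} from it.
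The two analytic facts used in Section~\ref{sec:circle} are proved in Section~\ref{sec:energy}.

\section{The Weil representation and the completed mock theta functions}\label{sec:weil}

\subsection{The Weil representation}
Write $\tau=x+iy$, $e(z)=e^{2\pi iz}$, and $q=e(\tau)$.
Fix $N\geq1$, and let $\e_r$ be the standard orthonormal basis of $\C[\Z/2N\Z]$.
The unitary representation $\rho$ of $\Mp_2(\Z)$ is defined on the usual generators by
\[
\rho(T)\e_h=e\pfrac{-h^2}{4N}\e_h,\qquad
\rho(S)\e_h=\frac{e(1/8)}{\sqrt{2N}}\sum_{r\,(2N)}e\pfrac{hr}{2N}\e_r.
\]
We lift $\gamma=\ptmatrix a*cd\in\SL_2(\Z)$ to $\Mp_2(\Z)$ by the principal branch of $\sqrt{c\tau+d}$.
For $c>0$, Shintani's formula \cite[Proposition~1.6]{shintani} reads
\begin{equation}\label{eq:shintani}
(\rho(\gamma)\e_h)_r=\frac{e(1/8)}{\sqrt{2Nc}}
\sum_{\substack{b\,(2Nc)\\ b\equiv r\,(2N)}}e\pfrac{-ab^2+2bh-dh^2}{4Nc}.
\end{equation}
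Let $O_N=\{h\bmod 2N:h^2\equiv1\ (4N)\}$.
For $h\in O_N$ the permutation $\e_r\mapsto\e_{hr}$ commutes with $\rho$.
Call a vector \emph{odd} if it changes sign under $\e_r\mapsto\e_{-r}$.
Since $\rho(S)^2\e_r=i\e_{-r}$, the rule
\[
(F|\gamma)(\tau)=(c\tau+d)^{-1/2}\rho(\gamma)^{-1}F(\gamma\tau)
\]
defines an action of $\PSL_2(\Z)$ on functions with odd values.
It commutes with the weight $1/2$ Laplacian
\[
\Delta=-4y^{3/2}\,\partial_\tau\,y^{1/2}\,\partial_{\bar\tau}.
\]

Let $\Gamma=\Gamma_0(M)/\{\pm1\}$, and let $W$ be a space of odd vectors that is stable under $\rho(\gamma)$ for $\gamma\in\Gamma_0(M)$.
A function $F:\H\to W$ is \emph{automorphic} if $F|\gamma=F$ for all $\gamma\in\Gamma$.
For $\sigma\in\SL_2(\Z)$, it is \emph{bounded at the cusp} $\sigma\infty$ if $F|\sigma=O(1)$ as $y\to\infty$.
Let $\mathcal M(\Gamma,W)$ be the space of holomorphic automorphic functions that are bounded at every cusp.
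For $M=1$ these correspond to holomorphic Jacobi forms of weight $1$ and index $N$, which vanish by Skoruppa's theorem \cite[Theorems~5.1 and 5.7]{EZ}.
Thus
\begin{equation}\label{eq:skoruppa}
\mathcal M(\PSL_2(\Z),W)=\{0\}.
\end{equation}

Let $m\geq1$ and $\ep:O_N\to\C$.
By a \emph{harmonic Maass form of type $(m,\ep)$} we mean a smooth automorphic function $H$ with $\Delta H=0$ that is bounded at the cusps inequivalent to $\infty$ and satisfies
\begin{equation}\label{eq:type}
H(\tau)=q^{-m^2/4N}\p+O(1)\quad\text{as }y\to\infty,\qquad \p=\sum_{h\in O_N}\ep(h)\e_{mh}.
\end{equation}
Suppose that $D<0$ and $D\equiv r^2\pmod{4N}$, and put $\nu=|D|/4N$.
The term of frequency $\nu$ in the Fourier expansion of $H_r$ is a multiple of $q^\nu$, since the other harmonic functions of that frequency grow exponentially with $y$.
Hence the coefficient
\[
C(D,r)=\int_0^1H_r(\tau)e(-\nu\tau)\,dx
\]
does not depend on $y$.

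\subsection{Mock theta functions}
The next proposition records the transformation laws of Zwegers \cite{zwegers-f,zwegers-thesis} in the language of the Weil representation.
For $N=6$ the form is displayed in the proof of \cite[Theorem~3.1]{BS}, and for $N=42$ it is given by \cite[Lemma~4]{andersen7}.
For $N=60$ one applies \cite[Lemma~5]{andersen5} to the vectors in Propositions~4.10 and 4.13 of \cite{zwegers-thesis}, and multiplies by $-1$ and $\frac12$ respectively.

\begin{proposition}\label{prop:zwegers}
For $(N,m)=(6,1)$, $(42,1)$, $(60,1)$, and $(60,2)$, with $\ep$ as in \eqref{eq:ep}, there is a harmonic Maass form $H_{N,m}$ of type $(m,\ep)$ on $\PSL_2(\Z)$.
If $\vartheta$ appears in Table~\ref{tab:data}, with $N,m,d_n$ as in Theorem~\ref{thm:main}, then the coefficients of $H_{N,m}$ satisfy
\[
\alpha_\vartheta(n)=c_n\,C(-d_n,r)\qquad\text{for }d_n>0.
\]
The components of $H_{6,1}$ of index $1$ and $7$ are the same function $\tilde f$, and its holomorphic part is $q^{-1/24}f(q)$.
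\end{proposition}

\begin{table}[ht]
\caption{Where two values of $r$ are listed, the first is for even $n$ and the second for odd $n$. The values $\ep(r)$ are used in Section~\ref{sec:deduce}.}
\label{tab:data}
\renewcommand{\arraystretch}{1.2}
$\begin{array}[t]{|c|c|c|c|}
\hline
\vartheta&r&c_n&\ep(r)\\ \hline\hline
f&1&1&1\\
\omega&4,\,2&-\frac14&(-1)^n\\ \hline
\mathcal F_0&1&1&1\\
\mathcal F_1&5&-1&1\\
\mathcal F_2&11&-1&1\\ \hline
\end{array}
\quad
\begin{array}[t]{|c|c|c|c|}
\hline
\vartheta&r&c_n&\ep(r)\\ \hline\hline
\psi_0&2&-1&-i\\
\psi_1&14&-1&-1\\
\phi_0&1,\,11&(-1)^n&1\\
\phi_1&7,\,13&-(-1)^n&-i\\ \hline
\end{array}
\quad
\begin{array}[t]{|c|c|c|c|}
\hline
\vartheta&r&c_n&\ep(r)\\ \hline\hline
f_0&2&1&-i\\
f_1&14&1&-1\\
F_0&1,\,11&-\frac12&1\\
F_1&13,\,7&-\frac12&-i\\ \hline
\end{array}$
\end{table}

\subsection{The functions $\phi$, $\psi$, and $\chi$}
Let $\Theta(\tau)=\sum_{n\in\Z}(-1)^nq^{n^2}=\eta(\tau)^2/\eta(2\tau)$.
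Watson \cite{watson} proved Ramanujan's identities
\begin{equation}\label{eq:watson}
2\phi(-q)-f(q)=f(q)+4\psi(-q)=\frac{\Theta(\tau)^2}{(q;q)_\infty},\qquad
4\chi(q)-f(q)=\frac{3\Theta(3\tau)^2}{(q;q)_\infty}.
\end{equation}
We use them to view $\phi(-q)$ and $\chi(q)$ as forms with the multiplier of $f$ and a single pole on a smaller group.
This is also how these functions appear in umbral moonshine \cite[Section~5.4]{CDH}.

\begin{lemma}\label{lem:phichi}
Let $N=6$, $\ep=\pfrac{-3}{\cdot}$, $\p=\e_1-\e_5+\e_7-\e_{11}$, and $W=\C\p$.
Let $(\ell,M)=(1,4)$ or $(3,6)$.
Then $W$ is stable under $\Gamma_0(M)$, we have $\mathcal M(\Gamma,W)=\{0\}$, and
\[
G_\ell=\frac1{1+\ell}\left(\tilde f(\tau)+\frac{\ell\,\Theta(\ell\tau)^2}{\eta(\tau)}\right)\p
\]
is a harmonic Maass form of type $(1,\ep)$ on $\Gamma$.
For $n\geq1$, its coefficient $C(1-24n,1)$ equals $(-1)^n\alpha_\phi(n)$ if $\ell=1$ and $\alpha_\chi(n)$ if $\ell=3$.
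\end{lemma}

\begin{proof}
The group $\Gamma_0(2)$ is generated by $-I$, $T$, and $U=ST^{-2}S^{-1}=\ptmatrix1021$.
We have $\rho(T)\p=e(-1/24)\p$.
Since $\p$ is odd and its entries have period $6$, the vector $\rho(S)^{-1}\p$ is supported on the indices $\pm2,\pm4$, where $\rho(T)^{-2}$ acts by $e(1/3)$.
So $W$ is stable under $\Gamma_0(2)$, and $\rho(U)\p=e(1/3)\p$.
The orthogonal projection $\tilde f\p$ of $H_{6,1}$ to $W$ is therefore automorphic for $\Gamma_0(2)$.
It is bounded at the cusp $0$ because $\rho(S)^{-1}\p\perp\p$.

Let $|_1$ denote the scalar slash operator of weight $1$.
The multiplier of $\eta$ at $U$ is $e(-1/12)$, which gives the first of the formulas
\begin{equation}\label{eq:U}
(\eta\tilde f)|_1U=i\,\eta\tilde f,\qquad
\ell\,\Theta(\ell\tau)^2|_1U=-i\Big(\sum_{n\in\Z}e^{\pi in^2(2\tau+1)/\ell}\Big)^2.
\end{equation}
The second is Poisson summation applied to $\Theta(\ell U\tau)=\sum_n e^{-\pi i\ell n^2/(2\tau+1)}$.
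For $\ell=1$ it says that $\Theta^2|_1U=-i\Theta^2$.

Right multiplication of $\gamma\in\Gamma_0(2)$ by $-I$, $T$, and $U$ changes $d-1\pm cd/2$ by $2$, $0$, and $\pm1$ modulo $4$.
It follows that $\eta\tilde f$ and $\Theta^2$ have the characters $i^{d-1+cd/2}$ and $i^{d-1-cd/2}$ on $\Gamma_0(2)$.
Hence $\Theta(\ell\tau)^2$ has the character $i^{d-1-cd/2\ell}$ on $\Gamma_0(2\ell)$.
When $M\mid c$ we have $c/2+c/2\ell\equiv0\pmod4$, so this agrees with the character of $\eta\tilde f$.
Thus $G_\ell$ is automorphic.

Every cusp of $\Gamma$ is equivalent to $\infty$, to $\frac12=U\infty$, or to a fraction with odd denominator.
At $\infty$, condition \eqref{eq:type} is clear.
At $\frac12$, the right-hand sides in \eqref{eq:U} are $i+O(|q|^{1/24})$ and $-i+O(|q|^{1/\ell})$, so their sum stays bounded after division by $\eta$.
A fraction with odd denominator is $\Gamma_0(2)$-equivalent to $0$, so $\tilde f$ is bounded there.
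At such cusps the eta quotient $\Theta^2$ is $O(|q|^{1/8})$, so $\Theta(\ell\tau)^2$ is $O(|q|^{1/8\ell})$ and $\Theta(\ell\tau)^2/\eta$ is bounded.
This shows that $G_\ell$ has type $(1,\ep)$, and \eqref{eq:watson} gives its coefficients.

Finally, a nonzero element of $\mathcal M(\Gamma,W)$ would vanish to order at least $23/24$ at $\infty$.
By the valence formula its total number of zeros would be $[\SL_2(\Z):\Gamma_0(M)]/24\leq1/2$, which is impossible.
\end{proof}

\section{The circle method in weight $1/2$}\label{sec:circle}

Fix $N,\Gamma,W,m,\ep,\p,D,r$ as in Section~\ref{sec:weil}, and write $\kappa=m^2/4N$ and $\nu=|D|/4N$.
Implied constants may depend on all of these.
Define
\[
\mathcal S_v(c)=\sum_{h\in O_N}\ep(h)
\sum_{\substack{b\,(2Nc),\ b\equiv hr\,(2N)\\ b^2\equiv D\,(4Nc)}}e\pfrac{vb}{2Nc},
\qquad
K(c)=\sum_{u\mid(m,c)}\mu(u)\,\mathcal S_{m/u}(c/u).
\]

\begin{theorem}\label{thm:general}
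Suppose that $\mathcal M(\Gamma,W)=\{0\}$, and let $H$ be a harmonic Maass form of type $(m,\ep)$.
Then the following series converges, and
\[
C(D,r)=\frac{2i}{\sqrt{|D|}}\sum_{\substack{c>0\\ M\mid c}}K(c)\sinh\pfrac{\pi m\sqrt{|D|}}{Nc}.
\]
\end{theorem}

\subsection{Kloosterman sums}
We first identify $K(c)$ with a Kloosterman sum.
Identities of this kind are well known (see \cite{kohnen,GKZ,AAW}), and the case we need has a short proof.

\begin{lemma}\label{lem:kloo}
Let $c>0$, and for each $a$ prime to $c$ choose $\gamma=\ptmatrix a*cd\in\SL_2(\Z)$.
Then
\[
\sum_{a\,(c)^\times}(\rho(\gamma)\p)_r\,e\pfrac{\kappa d-\nu a}{c}=e(1/8)\sqrt{\frac c{2N}}\,K(c).
\]
\end{lemma}

\begin{proof}
We have $(\rho(\gamma)\e_{mh})_r=(\rho(\gamma)\e_m)_{hr}$ for $h\in O_N$.
When \eqref{eq:shintani} is inserted, the terms involving $d$ cancel, and the left-hand side becomes
\[
\frac{e(1/8)}{\sqrt{2Nc}}\sum_{h\in O_N}\ep(h)\sum_{\substack{b\,(2Nc)\\ b\equiv hr\,(2N)}}e\pfrac{mb}{2Nc}
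\sum_{a\,(c)^\times}e\left(-\frac ac\cdot\frac{b^2-D}{4N}\right).
\]
The inner sum is a Ramanujan sum.
It equals the sum of $\mu(u)c/u$ over those $u\mid c$ for which $b^2\equiv D\pmod{4Nc/u}$.
For fixed $u$, the conditions on $b$ have period $2Nc/u$.
So the sum over $h$ and $b$ vanishes unless $u\mid m$, in which case it equals $u\,\mathcal S_{m/u}(c/u)$.
\end{proof}

The only estimate for $K(c)$ that we use is the following count.

\begin{lemma}\label{lem:count}
For $1\leq X\leq X'$ we have
\[
\sum_{X\leq c<X'}\frac{|K(c)|}{c}\ll\log\frac{X'}{X}+X^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $\varrho(j)$ be the total number of representations of $j$ by the finitely many reduced positive binary quadratic forms $Q$ of discriminant $D$, primitive or not.
A solution of $b^2\equiv D\pmod{4j}$ gives a form $[j,b,*]=Q\circ\gamma$ with $\gamma\in\SL_2(\Z)$.
The first column of $\gamma$ is a representation of $j$ by $Q$, and this representation determines $b$ modulo $2j$.
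Hence $\mathcal S_v(c)\ll\varrho(Nc)$.
Counting lattice points in ellipses gives $\sum_{j<X}\varrho(j)=AX+O(\sqrt X)$ for some constant $A$, and the lemma follows by partial summation.
\end{proof}

\subsection{Incomplete Poincar\'e series}
Let $\mathcal L$ be the Hilbert space of measurable automorphic functions of finite norm for the inner product
\[
\langle F,G\rangle=\int_{\Gamma\backslash\H}\sum_hF_h\overline{G_h}\;y^{1/2}\,\frac{dx\,dy}{y^2}.
\]
Suppose that $\Phi:\H\to W$ satisfies $\Phi|T=\Phi$ and vanishes for $y<\delta$, where $\delta>0$.
With $\Gamma_\infty=\langle T\rangle$, put
\begin{equation}\label{eq:poincare}
P[\Phi]=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\Phi|\gamma.
\end{equation}
This sum has $O(1+1/\delta)$ nonzero terms, uniformly in $\tau$.
To see this, we may enlarge $\Gamma$ to $\PSL_2(\Z)$ and then assume that $y\geq\sqrt3/2$.
The condition $\im\gamma\tau\geq\delta$ forces $|c|\leq(y\delta)^{-1/2}$ and $|cx+d|\leq(y/\delta)^{1/2}$, and only one coset has $c=0$.

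The next two results are proved in Section~\ref{sec:energy}.
The first controls the error term in the circle method, and the second removes a smoothing.
We write $\int_{(Y)}$ for an integral upward along the line $\re z=Y$.

\begin{proposition}\label{prop:error}
Suppose that $\mathcal M(\Gamma,W)=\{0\}$.
For every $B\in\mathcal L$ and every real-valued $g\in C_c^\infty(\R)$ we have
\[
\lim_{t\to\infty}\int_0^\infty g(t+\log y)\int_0^1B_r(\tau)e(-\nu\tau)\,dx\,\frac{dy}y=0.
\]
\end{proposition}

\begin{lemma}\label{lem:tauber}
Let $F:\R\to\C$ be Lipschitz.
Suppose that for every $\lambda>0$ we have
\[
\lim_{t\to\infty}\int_{(1)}F(t-2\log|z|)\,z^{-3/2}e^{\lambda z}\,dz=0.
\]
Then $F(t)\to0$ as $t\to\infty$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:general}}
In this proof all sums over $c$ run over the positive multiples of $M$.
Fix $Y>0$ and put
\[
B=H-P\big[\mathbf 1_{y>Y}\,q^{-\kappa}\p\big].
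\]
High in the cusp $\infty$ the Poincar\'e series equals $q^{-\kappa}\p$, and high in the other cusps it vanishes.
So $B$ is locally bounded and bounded at every cusp, and therefore $B\in\mathcal L$.

We compute the Fourier coefficient of $B$ at a height $y<Y$, where the identity coset contributes nothing.
The other cosets are $\Gamma_\infty\gamma^{-1}$ with $\gamma=\ptmatrix a*cd$, one for each reduced fraction $a/c$.
After unfolding, $a$ runs modulo $c$ and $x$ runs over $\R$.
Make Rademacher's substitution
\[
\tau=\frac ac+\frac i{c^2z},\qquad \gamma^{-1}\tau=-\frac dc+iz.
\]
The term attached to $a/c$ is supported on $\re z>Y$, where it equals $\sqrt{icz}\,e(\kappa d/c)e^{2\pi\kappa z}\rho(\gamma)\p$.
The line $\im\tau=y$ becomes the circle $\re z=c^2y|z|^2$.
The arc of this circle in $\re z>Y$ is traversed from its lower end to its upper end, and by Cauchy's theorem we may replace it with its chord.
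Lemma~\ref{lem:kloo} now gives
\begin{equation}\label{eq:circle}
\int_0^1B_r(\tau)e(-\nu\tau)\,dx=C(D,r)-\frac1{\sqrt{2N}}\sum_c\frac{K(c)}c
\int_{\substack{\re z=Y\\ c^2y|z|^2<Y}}z^{-3/2}e^{2\pi\kappa z+2\pi\nu/(c^2z)}\,dz.
\end{equation}

The integral over the whole line is classical.
Expanding $e^{2\pi\nu/(c^2z)}$ and using Laplace's formula $\int_{(Y)}z^{-s}e^{\lambda z}dz=2\pi i\lambda^{s-1}/\Gamma(s)$, we find that
\begin{align*}
J_c&:=\frac1{\sqrt{2N}}\int_{(Y)}z^{-3/2}e^{2\pi\kappa z+2\pi\nu/(c^2z)}\,dz
=\frac{2ic}{\sqrt{|D|}}\sinh\pfrac{\pi m\sqrt{|D|}}{Nc},\\
J_\infty&:=\frac1{\sqrt{2N}}\int_{(Y)}z^{-3/2}e^{2\pi\kappa z}\,dz=\frac{2\pi im}N.
\end{align*}
Since $J_c-J_\infty\ll c^{-2}$, Lemma~\ref{lem:count} allows us to define a number $L$ and a function $R$ by
\begin{equation}\label{eq:L}
C(D,r)=\sum_c\frac{K(c)}c(J_c-J_\infty)+LJ_\infty,\qquad
R(t)=\sum_{c^2<e^t}\frac{K(c)}c-L.
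\end{equation}
Neither depends on $Y$.
The theorem asserts that $\sum_cK(c)J_c/c$ converges to $C(D,r)$, so we must show that $R(t)\to0$ as $t\to\infty$.
Note that $R$ is constant for $t\leq0$, and that Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:slow}
R(t')-R(t)\ll t'-t+e^{-t/4}\qquad(0\leq t\leq t').
\end{equation}

In \eqref{eq:circle}, write $e^{2\pi\nu/(c^2z)}=1+(e^{2\pi\nu/(c^2z)}-1)$.
The second summand is $O_Y(c^{-2})$ on the line $\re z=Y$.
By dominated convergence, its contribution to the subtracted term tends to $\sum_cK(c)(J_c-J_\infty)/c$ as $y\to0$.
In the contribution of the first summand we interchange the sum and the integral.
By \eqref{eq:L}, the result is
\begin{equation}\label{eq:circle2}
\int_0^1B_r(\tau)e(-\nu\tau)\,dx=-\frac1{\sqrt{2N}}\int_{(Y)}R\left(\log\frac Y{y|z|^2}\right)z^{-3/2}e^{2\pi\kappa z}\,dz+o(1)
\end{equation}
as $y\to0$.

Let $g\geq0$ be smooth, supported in $[-\delta,\delta]$, and of integral $1$.
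The convolution $F=g*R$ is Lipschitz, since $F'(t)=\int g'(s)(R(t-s)-R(t))\,ds$ is bounded by \eqref{eq:slow}.
Integrate \eqref{eq:circle2} against $g(t+\log y)\,dy/y$, replace $z$ by $Yz$, and apply Proposition~\ref{prop:error}.
We obtain
\[
\lim_{t\to\infty}\int_{(1)}F(t-\log Y-2\log|z|)\,z^{-3/2}e^{2\pi\kappa Yz}\,dz=0.
\]
This holds for every $Y>0$, so $F(t)\to0$ by Lemma~\ref{lem:tauber}.
By \eqref{eq:slow} we have $\limsup_{t\to\infty}|R(t)-F(t)|\ll\delta$, with a constant independent of $g$.
Since $\delta$ is arbitrary, $R(t)\to0$. \qed

\section{From the general formula to Ramanujan's functions}\label{sec:deduce}

We now prove Theorem~\ref{thm:main}.
On the integers $b$ with $b^2\equiv-d_n\pmod{4N}$, the function $\ep$ of \eqref{eq:ep} is odd and has period $2N$.
(For $N=60$, note that $4\nmid b$.)
For $N\mid j$ put
\[
\mathcal T_v(j)=\sum_{\substack{b\,(2j)\\ b^2\equiv-d_n\,(4j)}}\ep(b)\,e\pfrac{vb}{2j},\qquad
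\beta_v(j)=\frac{2i}{\sqrt{d_n}}\,\mathcal T_v(j)\sinh\pfrac{\pi v\sqrt{d_n}}{j},
\]
with the extra restriction on $b$ when $\vartheta=\psi$.
Pairing $b$ with $-b$ shows that $A_c^{(v)}(n|\vartheta)=ik_n\sqrt{c/2N}\,\mathcal T_v(Nc)$.
Since $I_{1/2}(x)=\sqrt{2/\pi x}\,\sinh x$, formula \eqref{eq:main} is, term by term, the statement
\begin{equation}\label{eq:main2}
\alpha_\vartheta(n)=k_n\sum_{v\mid m}\mu(m/v)\sum_{c=1}^\infty\beta_v(Nc).
\end{equation}

\subsection{The functions in Table~\ref{tab:data}}
Take $D=-d_n$.
In each case the solutions $b\bmod2N$ of $b^2\equiv D\pmod{4N}$ form the single orbit $rO_N$.
This is clear when $(r,2N)=1$.
Otherwise the solutions are $\pm r$ for $\omega$, they are $\pm2,\pm22,\pm38,\pm58$ for $(N,r)=(60,2)$, and they are $7$ times these for $(N,r)=(60,14)$.
The stabilizer of $r$ in $O_N$ has order $s=2$ for $\omega$ and order $s=1$ in the other cases.
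Since $\ep(hr)=\ep(h)\ep(r)$, we have $\mathcal S_v(c)=s\,\ep(r)^{-1}\mathcal T_v(Nc)$.
The tables show that $k_n=s\,c_n/\ep(r)$, so
\[
c_n\mathcal S_v(c)=k_n\mathcal T_v(Nc).
\]

By \eqref{eq:skoruppa} we may apply Theorem~\ref{thm:general} to $H_{N,m}$.
For $m=1$ this gives \eqref{eq:main2} at once.
For $m=2$ it gives
\[
\alpha_\vartheta(n)=k_n\lim_{X\to\infty}\Big(\sum_{c\leq X}\beta_2(60c)-\sum_{c\leq X/2}\beta_1(60c)\Big).
\]
The second sum converges, by Theorem~\ref{thm:general} for $H_{60,1}$ with the same $D$ and $r$.
Hence so does the first, and \eqref{eq:main2} follows.

\subsection{The remaining third order functions}
Let $d=24n-1>0$, and let $\mathcal T$ and $\beta$ denote the functions $\mathcal T_1$ and $\beta_1$ attached to $f$.
The case already proved, together with Lemma~\ref{lem:phichi} and Theorem~\ref{thm:general}, gives
\begin{equation}\label{eq:sub}
\alpha_f(n)=\sum_{c>0}\beta(6c),\qquad
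(-1)^n\alpha_\phi(n)=\sum_{c>0}\beta(24c),\qquad
\alpha_\chi(n)=\sum_{c>0}\beta(36c).
\end{equation}
The second formula is \eqref{eq:main2} for $\phi$.
If $c$ is odd, then $b\mapsto b+6c$ permutes the solutions of $b^2\equiv-d\pmod{24c}$ and changes the sign of each term of $\mathcal T(6c)$.
Thus $\beta(6c)=0$ for odd $c$.
In particular $\alpha_\chi(n)=\sum_{c>0}\beta(18c)$, which is \eqref{eq:main2} for $\chi$.

By \eqref{eq:watson} we have $2\psi(-q)=\phi(-q)-f(q)$, so \eqref{eq:sub} yields
\begin{equation}\label{eq:psi}
\alpha_\psi(n)=-\frac{(-1)^n}2\sum_{c\text{ odd}}\beta(12c).
\end{equation}
Now consider \eqref{eq:main2} for $\psi$, where $d_n=4d$.
After $b$ is replaced by $2b$, its $c$-th term is
\[
-\frac i{\sqrt d}\,\Sigma_c\sinh\pfrac{\pi\sqrt d}{12c},\qquad
\Sigma_c=\sum_{\substack{b\,(24c),\ b\equiv\pm1\,(8)\\ b^2\equiv-d\,(24c)}}\pfrac{-3}b e\pfrac b{24c}.
\]
The shift $b\mapsto b+12c$ preserves the congruence $b^2\equiv-d\pmod{24c}$ and changes the sign of the summand.
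For even $c$ it also preserves $b$ modulo $8$, so $\Sigma_c=0$.
For odd $c$ it shows that the same sum over $b\equiv\pm3\pmod8$ equals $-\Sigma_c$.
Still for odd $c$, the congruence $b^2\equiv-d\pmod{48c}$ in $\mathcal T(12c)$ adds to $b^2\equiv-d\pmod{24c}$ only the condition $b^2\equiv1+8n\pmod{16}$.
This selects $b\equiv\pm1\pmod8$ when $n$ is even and $b\equiv\pm3\pmod8$ when $n$ is odd.
Hence $\Sigma_c=(-1)^n\mathcal T(12c)$, and \eqref{eq:psi} is \eqref{eq:main2} for $\psi$.
This proves Theorem~\ref{thm:main}. \qed

\section{The energy inequality and the Tauberian lemma}\label{sec:energy}

It remains to prove Proposition~\ref{prop:error} and Lemma~\ref{lem:tauber}.
We need just one further property of the Laplacian.
If $F$ and $G$ are smooth, automorphic, and compactly supported modulo $\Gamma$, then integration by parts gives
\begin{equation}\label{eq:green}
\langle\Delta F,G\rangle=4\int_{\Gamma\backslash\H}\sum_h\partial_{\bar\tau}F_h\,\overline{\partial_{\bar\tau}G_h}\;y^{1/2}\,dx\,dy.
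\end{equation}
In particular, $\Delta$ is symmetric and nonnegative on such functions.

\begin{proof}[Proof of Proposition~\ref{prop:error}]
Let $\mathfrak v$ be the orthogonal projection of $\e_r$ to $W$, so that $\rho(T)\mathfrak v=e(\nu)\mathfrak v$.
For $t\geq0$ put
\[
\Phi_t(\tau)=y^{1/2}g(t+\log y)\,e(\nu\bar\tau)\,\mathfrak v,\qquad P_t=P[\Phi_t].
\]
Then $P_t$ is smooth in $(t,\tau)$ and compactly supported modulo $\Gamma$, locally uniformly in $t$.
By unfolding, the integral in the proposition equals $\langle B,P_t\rangle$.
So we must show that $P_t\to0$ weakly in $\mathcal L$.

For any smooth function $w(y)$ we have
\[
\Delta\big(w(y)e(\nu\bar\tau)\big)=-y^{3/2}\,\frac d{dy}\Big(y^{1/2}(w'+4\pi\nu w)\Big)\,e(\nu\bar\tau).
\]
Take $w=y^{1/2}g(t+\log y)$ and sum over $\Gamma_\infty\backslash\Gamma$.
With dots for derivatives in $t$, we get
\begin{equation}\label{eq:wave}
\ddot P_t+\tfrac12\dot P_t+\Delta P_t=Z_t,\qquad Z_t=-4\pi\nu\,P\big[y(\Phi_t+\dot\Phi_t)\big].
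\end{equation}
The function $y(\Phi_t+\dot\Phi_t)$ is supported where $y\asymp e^{-t}$, and its invariant size $y^{1/4}|y(\Phi_t+\dot\Phi_t)|$ is $O(e^{-7t/4})$.
The sum \eqref{eq:poincare} has $O(e^t)$ nonzero terms, so $y^{1/4}|Z_t|\ll e^{-3t/4}$ everywhere.
As $\Gamma\backslash\H$ has finite volume,
\begin{equation}\label{eq:Z}
\norm{Z_t}\ll e^{-3t/4}.
\end{equation}

We drop the subscript $t$ and introduce the nonnegative energies
\[
E_0=\norm{\dot P}^2+\langle\Delta P,P\rangle,\qquad
E=\norm{\dot P}^2+\norm{\dot P+\tfrac12P}^2+2\langle\Delta P,P\rangle.
\]
By \eqref{eq:wave} and the symmetry of $\Delta$,
\begin{align}
\dot E_0&=-\norm{\dot P}^2+2\re\langle Z,\dot P\rangle\leq\norm Z^2,\label{eq:E0}\\
\dot E&=-E_0+2\re\langle Z,2\dot P+\tfrac12P\rangle\leq-E_0+4\norm Z\sqrt E.\label{eq:E}
\end{align}
By \eqref{eq:E}, the derivative of $\sqrt{1+E}$ is at most $2\norm Z$, which is integrable by \eqref{eq:Z}.
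Thus $E$ is bounded, and so is $\norm P\leq4\sqrt E$.
Integrating \eqref{eq:E} now shows that $\int_0^\infty E_0\,dt<\infty$.
Since $\dot E_0$ is bounded above by \eqref{eq:E0}, it follows that $E_0\to0$.
In particular, $\langle\Delta P_t,P_t\rangle\to0$.

Let $P_\infty$ be a weak limit of $P_t$ along a sequence $t\to\infty$.
By \eqref{eq:green}, $\partial_{\bar\tau}P_t\to0$ locally in $L^2$.
Hence $\partial_{\bar\tau}P_\infty=0$ as a distribution, and $P_\infty$ is holomorphic.
Since $P_\infty\in\mathcal L$, Parseval's formula shows that its expansion at each cusp has no negative powers of $q$.
So $P_\infty\in\mathcal M(\Gamma,W)=\{0\}$.
The family $P_t$ is bounded and has $0$ as its only weak limit, and therefore it tends weakly to $0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tauber}]
On the line $\re z=1$ we have $F(t-2\log|z|)=F(t)+O(\log|z|)$.
Since $\int_{(1)}z^{-3/2}e^z\,dz\neq0$, the hypothesis with $\lambda=1$ shows that $F(t)$ is bounded as $t\to\infty$.
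By the Arzel\`a--Ascoli theorem, any sequence $t_j\to\infty$ has a subsequence along which $F(t_j-s)$ converges to a Lipschitz function $G(s)$, locally uniformly in $s$.
It suffices to show that $G(0)=0$.

By dominated convergence,
\[
\int_{(1)}G(2\log|z|)\,z^{-3/2}e^{\lambda z}\,dz=0\qquad\text{for all }\lambda>0.
\]
Replace $\lambda$ by $\lambda+u$, multiply by $u^{1/2}e^{-2u}$, and integrate over $u>0$.
The double integral converges absolutely.
Since $2-z=\bar z$ on the line, the effect is to insert the factor $\Gamma(\frac32)\bar z^{-3/2}$.
Writing $z=1+i\xi$, we find that
\[
\int_{-\infty}^\infty\frac{G(\log(1+\xi^2))}{(1+\xi^2)^{3/2}}\,e^{i\lambda\xi}\,d\xi=0\qquad\text{for all }\lambda>0.
\]
The quotient here is continuous, integrable, and even.
Its Fourier transform therefore vanishes identically, and so does the quotient itself.
Taking $\xi=0$ gives $G(0)=0$.
\end{proof}

\end{document}
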